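\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\theoremstyle{plain}
\newtheorem*{lemma*}{Lemma}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\Wl}{W^{2,1}_{\mathrm{loc}}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\title[Lifting curves twice differentiably]
{Lifting curves twice differentiably over invariants\\
for representations of compact Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the invariants of a representation of a compact Lie group are generated in
degrees at most $d$, then every $C^{2d}$-curve in the orbit space has a twice
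differentiable lift whose second derivative is locally integrable.
\end{abstract}

\maketitle

\section{Introduction}

Let a compact Lie group $G$ act orthogonally on a finite dimensional Euclidean
space $V$, and let $\sigma_1,\ldots,\sigma_n$ be homogeneous generators of
$\R[V]^G$ of degrees at most $d$, where $d\ge2$. The map
$\sigma=(\sigma_1,\ldots,\sigma_n)$ identifies $V/G$ with
$\sigma(V)\subseteq\R^n$. Given a curve $c$ in $\sigma(V)$ which is often
differentiable as a curve in $\R^n$, how regular can a lift be, that is, a curve
$\bar c$ in $V$ with $\sigma\circ\bar c=c$\,?

The question goes back to \cite{AKLM}. Kriegl, Losik, Michor, and Rainer proved
in \cite{II} that $C^d$-curves have differentiable lifts, and they named the
existence of twice differentiable lifts, for arbitrary $G$, as their long-term
objective. They reached it for finite groups and polar representations in
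\cite{III}. The strongest results we know of are those of Parusi\'nski and
Rainer \cite{PR}. For arbitrary $G$, curves of class $C^{d-1,1}$ have locally
Lipschitz lifts and curves of class $C^d$ have $C^1$-lifts. For \emph{finite}
$G$, and hence for polar representations, curves of class $C^{2d}$ have twice
differentiable lifts.

Here we settle the general case. Theorem \ref{main} says that, for every
representation of every compact Lie group, a $C^{2d}$-curve has a global twice
differentiable lift. It says moreover that the second derivative of this lift is
locally integrable, with a uniform bound, and that a lift of Sobolev class $\Wl$
exists already for curves of class $C^{2d-1,1}$. Remark \ref{best} shows that
neither hypothesis can be weakened in the H\"older scale, and that $W^{2,1}$
cannot be replaced by $W^{2,p}$ with $p>1$. In section 3 we glue lifts while
controlling their second derivatives. Section 4 contains the local
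constructions, and section 5 assembles them.

For the symmetric group $S_n$ acting on $\R^n$, to lift means to choose the
roots of a curve of monic polynomials with only real roots. In this case the
Lipschitz bound is Bronshtein's theorem \cite{Br}, and twice differentiable
roots for $C^{2n}$-coefficients are due to Colombini, Orr\`u, and Pernazza
\cite{COP}. The integrability of the second derivative seems to be new even
here. Rainer \cite{Ra} proved it for the roots of a fixed G\aa rding hyperbolic
polynomial along a $C^{1,1}$-curve, in particular for eigenvalues of Hermitian
matrices. Our bound also gives a second order version of Bronshtein's theorem in
several variables, see corollary \ref{several}.

Several ingredients of the proof are borrowed. The induction over slice
representations, the division by $t^{\deg\sigma_i}$, and the matching of two
lifts by a curve in $G$ come from \cite{AKLM,II}. Uniform estimates by rescaling
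and passing to slices were introduced in \cite{PR}. The decomposition of the line
in lemma \ref{bounded} is the one of Fefferman and Phong \cite{FP} for
nonnegative functions; see also Bony \cite{Bo}. The main additions are the gluing
estimate \ref{glue} and an induction hypothesis, property (L) in \ref{L}, which
says that nearly constant curves have nearly constant lifts. It makes the second
derivative summable over the dyadic scales around a near-zero of $c$.

\section{Preliminaries}

\subsection{The setting}\label{setting}
The integer $d\ge2$ is fixed throughout. For every representation that occurs we
use homogeneous generators of positive degrees at most $d$, and we write
$d_i=\deg\sigma_i$. The orbit map $\sigma$ is proper and separates orbits, so
$\sigma(V)$ is closed. If $\gamma$ lifts $c$ and $\lambda$ is a real function,
then $\lambda\gamma$ lifts $(\lambda^{d_i}c_i)_i$. By homogeneity,
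\begin{equation}\label{dom}
|\sigma_i(v)|\le C|v|^{d_i}.
\end{equation}
We write $H<G$ if the pair (dimension, number of components) is
lexicographically smaller for $H$ than for $G$. This holds for every proper
closed subgroup $H$ of $G$.

\subsection{Classes of curves}\label{classes}
A curve is of class $\Wl$ if it is $C^1$ and its derivative is locally absolutely
continuous. We treat two cases simultaneously.
\begin{itemize}
\item[(A)] \emph{Admissible} means $C^{2d-1,1}$, and \emph{good} means $\Wl$.
\item[(B)] \emph{Admissible} means $C^{2d}$, and \emph{good} means $\Wl$ and twice
differentiable at every point.
\end{itemize}
All these classes are stable under composition with smooth maps. For an interval
$I$ put
\[
\|c\|_I:=\max_{1\le k\le2d}\operatorname*{ess\,sup}_I|c^{(k)}|,\qquad
[\gamma]_I:=\sup_I|\gamma'|+\int_I|\gamma''| .
\]
Note that $\|c\|_I$ does not involve the values of $c$. We drop the index when
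$I$ is the domain of $c$, and we call $c$ \emph{$M$-bounded} if $|c|\le M$ and
$\|c\|\le M$. A lift \emph{near} $I$ is one defined on a neighborhood of $I$.
Constants $C$ may change from line to line. They depend on the representation,
the generators, the given intervals, and the bound $M$, but never on the curve.

We shall use three elementary facts. If $\gamma(t_0+\mu s)=\lambda\tilde\gamma(s)$
with $\lambda,\mu>0$, then
$[\gamma]_{t_0+\mu I}=\lambda\mu^{-1}[\tilde\gamma]_I$. On a fixed compact
interval, comparison with the Taylor polynomial gives
\begin{equation}\label{interp}
\|c\|\le C\bigl(\sup|c|+\operatorname{ess\,sup}|c^{(2d)}|\bigr).
\end{equation}
If $\Phi$ is a fixed smooth map and $c$ is $M$-bounded, then by the chain rule
\begin{equation}\label{chainrule}
|\Phi\circ c|\le C,\qquad \|\Phi\circ c\|\le C\|c\| .
\end{equation}

\subsection{The slice theorem}\label{slice}
Let $v\in V$, $H=G_v$, and $N=T_v(Gv)^\perp$. For a small open ball
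$B\subseteq N$ around $0$, the map $[g,x]\mapsto g(v+x)$ is an equivariant
diffeomorphism of $G\times_HB$ onto an open neighborhood of $Gv$, see
\cite{Bredon}. In particular this neighborhood has a smooth equivariant
projection $p$ onto $Gv$ with $p^{-1}(v)=v+B$, the isotropy group of $v+x$ is
$H_x$ for $x\in B$, and points of $v+B$ in the same $G$-orbit are in the same
$H$-orbit.

Let $\tau$ be an orbit map for the action of $H$ on $N$. After a radial cut-off,
$g(v+x)\mapsto\tau(x)$ extends to a smooth $G$-invariant map on $V$. By Schwarz'
theorem \cite{Sch}, every smooth invariant function is a smooth function of
$\sigma$. So, after shrinking $B$, there is a smooth map $\Phi_v$ on $\R^n$ with
\begin{equation}\label{Phi}
\Phi_v(\sigma(v+x))=\tau(x)\qquad(x\in B).
\end{equation}
The set $U_v:=\sigma(v+B)$ is open in $\sigma(V)$. If $c$ is a curve in $U_v$,
then $\Phi_v\circ c$ is a curve in $\tau(N)$. Since $\tau$ separates $H$-orbits,
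\emph{$v+x$ is a lift of $c$ whenever $x$ is a lift of $\Phi_v\circ c$}.

Taylor expansion of \eqref{Phi} at $0$ shows that the components of $\tau$ are
polynomials in the homogeneous parts of the $H$-invariant polynomials
$x\mapsto\sigma_i(v+x)$. Hence $\R[N]^H$ is again generated in degrees at most
$d$, as was known from \cite{III,PR}. In particular the least possible $d$ is the
number used in \cite{II}.

\subsection{Removing fixed points}\label{fix}
Write $V=V^G\oplus V'$ orthogonally. As generators we may take linear coordinates
on $V^G$ together with generators for $V'$, the first of which is the squared
norm. A curve in the orbit space then consists of a curve in $V^G$, which is its
own lift, and a curve in $V'/G$.

\subsection{Multiplicity}\label{mult}
To divide by powers of $t$ in case (B) we use the following classes. For
$0\le m\le2d$ let $\cE^m$ consist of the continuous germs $w=q+r$ at $0\in\R$,
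where $q$ is $C^\infty$, $r$ is $C^{2d}$ for $t\neq0$, and
\[
r^{(k)}(t)=o(|t|^{m-k})\quad\text{as }t\to0,\qquad 0\le k\le2d .
\]

\begin{lemma*}
\begin{enumerate}
\item $C^{2d}\subseteq\cE^{2d}\subseteq\dots\subseteq\cE^0$ and
$\cE^2\subseteq C^2$. If $w\in\cE^0$, then $t^kw^{(k)}(t)\to0$ for $1\le k\le2d$.
\item If $w\in\cE^m$ and $w(t)=O(|t|^j)$ with $j\le m$, then
$t^{-j}w\in\cE^{m-j}$.
\item If $w\in\cE^m$ and $\Phi$ is smooth, then $\Phi\circ w\in\cE^m$.
\end{enumerate}
\end{lemma*}

\begin{proof}
(1) follows from Taylor's formula and the definition. In (2) we have
$q=O(|t|^j)$, so $t^{-j}q$ is smooth, and Leibniz' rule applies to $t^{-j}r$. For
(3) write $\Phi(q+r)=\Phi(q)+b\cdot r$ with $b=\int_0^1D\Phi(q+sr)\,ds$. The chain
rule gives $b^{(k)}=O(|t|^{-k})$ for $0\le k\le 2d$, and Leibniz' rule applies
again.
\end{proof}

\section{Gluing lifts}

\begin{lemma}\label{glue}
There is an absolute constant $C_0$ with the following property. Let
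$\gamma_1,\gamma_2$ be $\Wl$-lifts of the same curve on an open interval $J$.
Then there are $s\in J$ and $g\in G$ with $\gamma_1(s)=g\gamma_2(s)$ such that,
for every $\eps>0$, there are $\delta>0$ with $s+\delta\in J$ and a $\Wl$-lift
$\gamma$ on $J$ with $\gamma=\gamma_1$ for $t\le s$, $\gamma=g\gamma_2$ for
$t\ge s+\delta$, and
\[
\int_s^{s+\delta}|\gamma''|\le C_0\,|\gamma_1'(s)-g\gamma_2'(s)|+\eps .
\]
It is twice differentiable at each point where $\gamma_1$ and $\gamma_2$ both are.
\end{lemma}

\begin{proof}
Choose $s\in J$ such that the isotropy group $H$ of $v:=\gamma_1(s)$ is minimal
with respect to $<$ among the groups $G_{\gamma_1(t)}$, $t\in J$. Choose $g$ with
$g\gamma_2(s)=v$. We may assume that $s=0$ and $g=e$.

Let $\ell$ be a smooth local section of $G\to Gv$ with $\ell(v)=e$, and put
$h_i:=\ell\circ p\circ\gamma_i$ near $0$, with $p$ as in \ref{slice}. Then
$h_i^{-1}\gamma_i=v+x_i$ with $x_i(t)\in B$. The subgroup $H_{x_i(t)}$ of $H$ is
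conjugate to $G_{\gamma_1(t)}$, so it equals $H$ by minimality. Thus $x_1(t)$ and
$x_2(t)$ are fixed by $H$ and lie in the same $H$-orbit, whence $x_1=x_2$. It
follows that near $0$
\[
\gamma_1=\exp(X)\gamma_2,\qquad X:=\log(h_1h_2^{-1}),\qquad X(0)=0 .
\]
The curve $X$ in the Lie algebra of $G$ is a smooth function of
$(\gamma_1,\gamma_2)$. So it is $\Wl$, and it is twice differentiable wherever
both $\gamma_i$ are. For $\xi:=X'(0)$ we get
$\xi v=\gamma_1'(0)-\gamma_2'(0)$.

Fix a smooth function $\chi$ which is $1$ on $(-\infty,0]$ and $0$ on
$[1,\infty)$. Put $Y(t):=\chi(t/\delta)X(t)$ and $\gamma:=\exp(Y)\gamma_2$ near
$[0,\delta]$. This extends by $\gamma_1$ to the left and by $\gamma_2$ to the
right, and only the estimate remains to be shown.

Write $X=t\xi+R$. As $\delta\to0$ we have $R=o(\delta)$ and $R'=o(1)$ on
$[0,\delta]$, and $\int_0^\delta|R''|=o(1)$. With $\psi(u):=u\chi(u)$ it follows
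that $Y=O(\delta)$, $Y'=O(1)$, and
\[
\int_0^\delta\bigl|Y''(t)-\delta^{-1}\psi''(t/\delta)\,\xi\bigr|\,dt=o(1).
\]
The chain rule gives $\gamma''=Y''v+O(\delta|Y''|+|\gamma_2''|+1)$ on
$[0,\delta]$. Therefore
$\int_0^\delta|\gamma''|\le|\xi v|\int_0^1|\psi''|+o(1)$.
\end{proof}

\begin{lemma}\label{chain}
Let $I_k=[t_k,t_{k+1}]$ be consecutive intervals, where $k$ runs through a finite
or infinite interval of $\mathbb Z$. Let $\gamma_k$ be a $\Wl$-lift of $c$ near
$I_k$ with $[\gamma_k]_{I_k}\le L_k$, where $L_k>0$. Then $c$ has a $\Wl$-lift
$\gamma$ near $\bigcup I_k$ with
\[
[\gamma]_{I_k}\le C_1(L_{k-1}+L_k),
\]
where $C_1$ is absolute and $L_{k-1}:=0$ if $k$ is the first index. On $I_k$,
outside a prescribed neighborhood of $t_k$, we have $\gamma=g_k\gamma_k$ for some
$g_k\in G$. If all $\gamma_k$ are twice differentiable outside a set $D$, then so
is $\gamma$.
\end{lemma}

\begin{proof}
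For each $k$ except a first one, choose a short interval
$J_k=(t_k,t_k+\eta_k)\subseteq I_k$ on which $\gamma_{k-1}$ is still defined and
$[\gamma_{k-1}]_{J_k}\le2L_{k-1}$. Lemma \ref{glue} with $\eps=L_k$ provides a
transition from $\gamma_{k-1}$ to some $h_k\gamma_k$ inside $J_k$. Choose the
$g_k$ recursively, in both directions, such that $g_k=g_{k-1}h_k$. Let $\gamma$ be
$g_{k-1}$ times this transition on $J_k$, and $g_k\gamma_k$ on the rest of $I_k$.
Then $\int_{I_k}|\gamma''|\le C(L_{k-1}+L_k)$, and
$\sup_{I_k}|\gamma'|\le|\gamma'(t_{k+1})|+\int_{I_k}|\gamma''|$ with
$|\gamma'(t_{k+1})|\le L_k$.
\end{proof}

\subsection{Uniform lifting}\label{L}
We say that a subset $S\subseteq\sigma(V)$ has \emph{property} (L) if for every
$M\ge1$ there are $\delta\in(0,1)$ and $C$ such that every admissible $M$-bounded
curve $c:[-1,1]\to\sigma(V)$ with $c(0)\in S$ has a good lift $\gamma$ near
$[-\delta,\delta]$ with
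\[
[\gamma]_{[-\delta,\delta]}\le C\|c\|^{1/d}.
\]
Two systems of generators are polynomial functions of each other. So, by
\eqref{chainrule}, whether $\sigma(V)$ has (L) does not depend on their choice.

\begin{lemma}\label{dyadic}
Suppose that $S$ has property {\rm(L)}.
\begin{enumerate}
\item Let $I,I'$ be compact intervals with $I$ in the interior of $I'$. Every
admissible $M$-bounded curve $c:I'\to S$ has a good lift $\gamma$ near $I$ with
$[\gamma]_I\le C\|c\|^{1/d}$.
\item Let $R$ be a finite or infinite progression $b/2,b/4,b/8,\ldots$ with
$b>0$. Let $u$ be an admissible curve in $S$, defined on
$\bigcup_{r\in R}[r/4,4r]$, with $|u|\le M$ and
\[
|t^ku^{(k)}(t)|\le\theta(t)\le M\quad\text{a.e.},\qquad 1\le k\le2d,
\]
for a positive function $\theta$. Then $u$ has a good lift $x$ near
$\bigcup_{r\in R}[r,2r]$ with
\[
r\,[x]_{[r,2r]}\le C\sup_{[r/4,4r]}\theta^{1/d}\qquad(r\in R),
\]
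where $C$ does not depend on $R$. The same holds on the negative half-line.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We may assume that $c$ is not constant. Put
$h=\min(1,\dist(I,\partial I'))$ and apply (L) to the curves $s\mapsto c(t+hs)$,
$t\in I$. Then divide $I$ into a bounded number of intervals of length at most
$\delta h$ and use lemma \ref{chain}.

(2) The curve $s\mapsto u(rs)$ on $[\frac12,4]$ has $\|\cdot\|$ at most
$4^d\sup_{[r/2,4r]}\theta$. By (1) and rescaling, $u$ has a good lift $x_r$ near
$[r,2r]$ with $r[x_r]_{[r,2r]}\le C\sup_{[r/2,4r]}\theta^{1/d}$. Now use lemma
\ref{chain}.
\end{proof}

\section{Lifting locally}

We shall prove by induction on $G$ that $\sigma(V)$ has property (L). In this
section we assume the following.
\begin{itemize}
\item[($*$)] $V^G=\{0\}\ne V$ and $\sigma_1(v)=|v|^2$. For every compact Lie group
$H<G$ and every orthogonal representation of $H$ whose invariants are generated in
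degrees at most $d$, the whole orbit space has property (L).
\end{itemize}
For a curve $c$ in $\sigma(V)$ we write $f:=c_1\ge0$. Every lift has norm
$\sqrt f$, and $|c_i|\le Cf^{d_i/2}$ by \eqref{dom}.

\begin{lemma}\label{away}
For each $\kappa>0$ the set $S_\kappa:=\{y\in\sigma(V):y_1\ge\kappa\}$ has
property {\rm(L)}.
\end{lemma}

\begin{proof}
Cover the compact set $\{y\in S_\kappa:|y|\le M\}$ by finitely many sets $U_v$
with $v\neq0$. Since $|c'|\le M$, there is $\delta\in(0,\frac12)$, independent of
$c$, such that $c([-2\delta,2\delta])$ lies in one of them. We have $G_v<G$. So
($*$), lemma \ref{dyadic}(1), and \eqref{chainrule} give a good lift $x$ of
$\Phi_v\circ c$ near $[-\delta,\delta]$ with
$[x]_{[-\delta,\delta]}\le C\|c\|^{1/d}$. By \ref{slice}, $v+x$ lifts $c$.
\end{proof}

\begin{lemma}\label{neck}
For each $M\ge1$ there are $\delta\in(0,1)$ and $C$ such that every admissible
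$M$-bounded curve $c:[-1,1]\to\sigma(V)$ with
\[
\max(f(0),f''(0))\ge1/M
\]
has a $\Wl$-lift $\gamma$ near $[-\delta,\delta]$ which is good on $\{f\ne0\}$ and
satisfies $[\gamma]_{[-\delta,\delta]}\le C$.
\end{lemma}

\begin{proof}
Put $a:=1/(2M^2)$, $b:=a/4$, and $\kappa:=a^2/(256M)$. If $f(0)\ge\kappa$, lemma
\ref{away} applies. So let $f(0)<\kappa$. Then $f''(0)\ge1/M$, and hence
$f''\ge1/(2M)$ on $[-a,a]$. Let $t_*$ be the minimum point of $f$ on $[-a,a]$ and
put $\eps:=\sqrt{f(t_*)}$. On $[-a,a]$ we have
$f(t)\ge\eps^2+(t-t_*)^2/(4M)$. Taking $t=0$ we find $|t_*|\le b/2$ and
$\eps\le b/2$. In particular $f'(t_*)=0$.

We move the origin to $t_*$. It suffices to construct the lift near $[-b,b]$, for
then $\delta=b/2$ works. For $|t|\le2b$ we have
\begin{equation}\label{size}
f(t)\ge\eps^2+\frac{t^2}{4M},\qquad |c_i(t)|\le C(\eps+|t|)^{d_i}.
\end{equation}

\emph{The range $\eps\lesssim|t|\le b$.}
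By Taylor's formula, and since $d_i+1\le2d$,
\[
c_i(t)=\sum_{j=0}^{d_i}a_{ij}t^j+R_i(t),\qquad
|R_i^{(k)}(t)|\le C|t|^{d_i+1-k}\quad(0\le k\le2d).
\]
(For $k>d_i+1$ this holds because $R_i^{(k)}$ is bounded.) If $\eps>0$, the Taylor
polynomial is at most $C\eps^{d_i}$ in absolute value on $[-\eps,\eps]$, by
\eqref{size}. Thus $|a_{ij}|\le C\eps^{d_i-j}$ for $j<d_i$. For $\eps=0$ this is
immediate from \eqref{size}. Consequently the curve
\[
u(t):=(t^{-d_i}c_i(t))_i,\qquad \eps/4\le|t|\le2b,\quad t\ne0,
\]
lies in $S_{1/(4M)}$ and satisfies
\[
|u|\le C,\qquad |t^ku^{(k)}(t)|\le C\Bigl(\frac{\eps}{|t|}+|t|\Bigr)
\quad(1\le k\le2d).
\]
Let $R$ consist of those numbers $b/2,b/4,\ldots$ which are at least $\eps$. By
lemmas \ref{away} and \ref{dyadic}(2), $u$ has a good lift $x$ near the union of
the intervals $\pm[r,2r]$, $r\in R$, with
\[
r\,[x]_{\pm[r,2r]}\le C(\eps/r+r)^{1/d}.
\]
Then $\gamma:=tx$ is a good lift of $c$ there. From $\gamma'=x+tx'$ and
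$|x|=\sqrt{u_1}$ we get $|\gamma'|\le C$. From $\gamma''=2x'+tx''$ we get
\[
\sum_{r\in R}\int_{\pm[r,2r]}|\gamma''|
\le C\sum_{r\in R}\bigl((\eps/r)^{1/d}+r^{1/d}\bigr)\le C,
\]
because both sums are geometric with largest term at most $1$.

\emph{The case $\eps>0$.}
It remains to cover $[-r_0,r_0]$, where $r_0=\min R<2\eps$. The curve
$\hat c(s):=(\eps^{-d_i}c_i(\eps s))_i$ on $[-4,4]$ lies in $S_1$. It is
$C$-bounded by \eqref{size} and \eqref{interp}, since
$|\hat c_i^{(2d)}|\le M\eps^{2d-d_i}\le M$. Lemmas \ref{away} and \ref{dyadic}(1)
give a good lift $\hat\gamma$ near $[-2,2]$ with $[\hat\gamma]_{[-2,2]}\le C$. So
$\eps\hat\gamma(t/\eps)$ is a good lift of $c$ near $[-r_0,r_0]$ with the same
bound. Lemma \ref{chain} joins the three pieces.

\emph{The case $\eps=0$.}
Now $\gamma$ is defined for $0<|t|\le b$, and we put $\gamma(0):=0$. As $\gamma''$
is integrable, the limits $v_\pm=\lim_{t\to\pm0}\gamma'(t)$ exist, and they equal
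$\lim_{t\to\pm0}\gamma(t)/t$. Thus $\sigma(v_+)=(a_{id_i})_i=\sigma(v_-)$. After
applying a fixed element of $G$ to $\gamma$ on $t<0$ we have $v_-=v_+$, and then
$\gamma$ is $\Wl$.
\end{proof}

\begin{lemma}\label{germ}
In case {\rm(B)}, let $c$ be admissible near $0$, and let $f$ vanish at $0$ of
order exactly $2$ or exactly $4$. Then $c$ has a good lift near $0$.
\end{lemma}

\begin{proof}
{\it Claim: Let $K$ act orthogonally on $W$ with orbit map $\pi$, let
$u\in\cE^0$ be a germ in $\pi(W)$, and let $u(0)=\pi(v)$ with $K_v<G$. Then $u$
has a lift $x$ near $0$ such that $t^2x$ is good near $0$.}

The germ $w:=\Phi_v\circ u$ belongs to $\cE^0$ and vanishes at $0$. By lemma
\ref{mult}(1), $\theta(t):=|t|+\max_{1\le k\le2d}|t^kw^{(k)}(t)|$ tends to $0$
with $t$. We apply ($*$) and lemma \ref{dyadic}(2) to the slice representation at
$v$, on both sides of $0$. This gives a good lift $y$ of $w$ on a punctured
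neighborhood of $0$ such that $r[y]_{\pm[r,2r]}\to0$ along a dyadic progression.
In particular $ty'(t)\to0$. Also $y(t)\to0$, since $w(t)\to0$ and orbit maps are
proper. Put $y(0):=0$, $x:=v+y$, and $\gamma:=t^2x$. Then $\gamma'(0)=0$ and
\[
\gamma'(t)=2tv+2ty+t^2y'=2tv+o(t),
\]
so $\gamma$ is $C^1$ and twice differentiable at $0$. Moreover
$\gamma''=2x+4ty'+t^2y''$ has $\int_{\pm[r,2r]}|\gamma''|=O(r)$, so it is
integrable near $0$. The claim follows.

Suppose that $f$ has order $4$. Then $c_i=O(t^{2d_i})$. By lemma \ref{mult},
$u:=(t^{-2d_i}c_i)_i$ is in $\cE^0$. It lies in the closed set $\sigma(V)$, and
$u_1(0)>0$, so $u(0)=\sigma(v)$ with $G_v<G$. The claim gives the good lift $t^2x$
of $c$.

Suppose that $f$ has order $2$. Then in the same way $u:=(t^{-d_i}c_i)_i$ is a
germ in $\sigma(V)$ of class $\cE^d$, and $u(0)=\sigma(v)$ with $H:=G_v<G$. Split
the normal space at $v$ as $N=N^H\oplus N'$ and choose generators as in
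\ref{fix}; let $e_j\le d$ be the degrees of those for $N'$. Accordingly
$\Phi_v\circ u=(w_0,w)$, where $w_0$ is a curve in $N^H$ and $w$ is a curve in
$N'/H$. Both vanish at $0$ and belong to $\cE^d\subseteq C^2$. If $N'=\{0\}$, then
$tv+tw_0$ is a good lift of $c$.

Otherwise the first component of $w$ is a nonnegative $C^2$-function vanishing at
$0$, so it is $O(t^2)$. By \eqref{dom}, $w_j=O(|t|^{e_j})$, and thus
$(t^{-e_j}w_j)_j$ is a germ in $N'/H$ of class $\cE^0$. The claim, for $H$ acting
on $N'$, provides a lift $x$ of this germ such that $t^2x$ is good. Then $tx$
lifts $w$, so $v+w_0+tx$ lifts $u$. Hence $tv+tw_0+t^2x$ is a good lift of $c$.
\end{proof}

\section{Lifting twice differentiably}

\begin{lemma}\label{bounded}
Assume $(*)$. For each $M\ge1$ there is $C$ such that every admissible $M$-bounded
curve $c:[-1,1]\to\sigma(V)$ has a good lift $\bar c$ near $[-\frac12,\frac12]$
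with $[\bar c]_{[-1/2,1/2]}\le C$.
\end{lemma}

\begin{proof}
Let $\varphi$ be a smooth function with compact support in $(-1,1)$ which is a
positive constant near $[-\frac12,\frac12]$. Replace $c$ by
$(\varphi^{d_i}c_i)_i$. If $\varphi$ is taken small enough, depending only on
$M$, we may thus assume that $c$ is defined on $\R$, is supported in $(-1,1)$, and
is $1$-bounded.

\emph{Step 1: The local scale.}
Put
\[
\rho(t):=\max_{0\le k\le3}|f^{(k)}(t)|^{1/(4-k)}\le1 .
\]
Since $|f^{(4)}|\le1$, Taylor's formula gives
$|f^{(k)}(t+h)|\le(\rho(t)+|h|)^{4-k}$ for $0\le k\le3$. So $\rho$ is Lipschitz
with constant $1$. For $t$ in the open set
$\Omega:=\{\rho>0\}\subseteq(-1,1)$ consider
\[
\tilde c(s):=\bigl(\rho(t)^{-2d_i}c_i(t+\rho(t)s)\bigr)_i,\qquad
\tilde f:=\tilde c_1 .
\]
On $[-1,1]$ we have $\tilde f\le16$, hence $|\tilde c|\le C$, and
$|\tilde c_i^{(2d)}|\le\rho(t)^{2d-2d_i}\le1$. By \eqref{interp}, $\tilde c$ is
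$C$-bounded there.

Next, $\max(\tilde f(0),\tilde f''(0))$ is bounded below by a positive absolute
constant. Indeed, suppose that $\tilde f(0)\le\mu^4$ and $\tilde f''(0)\le\mu^2$
with $0<\mu\le1$. From $\tilde f(\pm h)\ge0$ and $|\tilde f^{(4)}|\le1$ we get
\[
-\tfrac12\tilde f''(0)h^2+\bigl|\tilde f'(0)h+\tfrac16\tilde f'''(0)h^3\bigr|
\le\mu^4+\tfrac1{24}h^4 .
\]
Taking $h=\mu$ and $h=2\mu$ yields $|\tilde f^{(k)}(0)|\le C\mu^{4-k}\le C\mu$ for
$0\le k\le3$. One of these four numbers equals $1$, by the definition of $\rho$.
So $\mu\ge1/C$.

Thus lemma \ref{neck} applies to $\tilde c$, with constants independent of $t$.
Scaling back, we find for each $t\in\Omega$ a $\Wl$-lift $\gamma_t$ of $c$ near
$[t,t+\delta\rho(t)]$ which is good on $\{f\ne0\}$ and satisfies
\begin{equation}\label{local}
[\gamma_t]_{[t,t+\delta\rho(t)]}\le C\rho(t).
\end{equation}

\emph{Step 2: A lift of class $W^{2,1}$.}
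At both ends of a component of $\Omega$ the Lipschitz function $\rho$ vanishes, so
$\int dt/\rho$ diverges there. Hence the component is a union of intervals
$I_k=[t_k,t_{k+1}]$, $k\in\mathbb Z$, with $\int_{I_k}dt/\rho=\delta/2$. As
$|(\log\rho)'|\le1/\rho$, we have $\rho(t_k)/2\le\rho\le2\rho(t_k)$ on $I_k$, and
therefore
\[
\delta\rho(t_k)/4\le|I_k|\le\delta\rho(t_k).
\]
By \eqref{local} and lemma \ref{chain} there is a lift $\gamma$ on the component
with $[\gamma]_{I_k}\le C\rho(t_k)\le C|I_k|$. Do this on all components and put
$\gamma:=0$ outside $\Omega$. Then
\begin{equation}\label{global}
|\gamma|\le\rho^2,\qquad|\gamma'|\le C\rho,\qquad
\int_\Omega|\gamma''|\le C|\Omega|\le C .
\end{equation}
Since $\rho\le\dist(\cdot,\R\setminus\Omega)$, the curve $\gamma$ is $C^1$ on $\R$
with $\gamma'=0$ outside $\Omega$. The integral of $\gamma''$ over each component
of $\Omega$ vanishes, so $\gamma'$ is a primitive of $1_\Omega\gamma''$. Thus
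$\gamma$ is $\Wl$ on $\R$, and it is good on $\{f\neq0\}$. This finishes case (A).

\emph{Step 3: Twice differentiability in case {\rm(B)}.}
Let $Z$ be the closed set where $f,f',\ldots,f^{(4)}$ all vanish. Since $f\ge0$,
any other zero of $f$ has order $2$ or $4$, and so it is isolated in $f^{-1}(0)$.
Enumerate these zeros as $z_1,z_2,\ldots$; they can accumulate only in $Z$. By
lemma \ref{germ} there is a good lift $\beta_\nu$ near $z_\nu$. Put
$\eps_\nu:=2^{-\nu}\dist(z_\nu,Z)^2\le2^{-\nu}$. Choose
$J_\nu=[z_\nu-\eta_\nu,z_\nu+\eta_\nu]$ in the domain of $\beta_\nu$ so small that
\[
3\eta_\nu\le\dist\bigl(z_\nu,f^{-1}(0)\setminus\{z_\nu\}\bigr),\qquad
\int_{J_\nu}\bigl(|\gamma''|+|\beta_\nu''|\bigr)\le\eps_\nu .
\]
The $J_\nu$ are pairwise disjoint and form a locally finite family in
$\R\setminus Z$.

Both $\gamma$ and $\beta_\nu$ vanish at $z_\nu$. Hence, for
$s\in J_\nu\setminus\{z_\nu\}$,
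\[
\Bigl|\gamma'(s)-\frac{\gamma(s)}{s-z_\nu}\Bigr|
+\Bigl|\beta_\nu'(s)-\frac{\beta_\nu(s)}{s-z_\nu}\Bigr|\le\eps_\nu .
\]
So $|\gamma'(s)-g\beta_\nu'(s)|\le\eps_\nu$ for \emph{every} $g\in G$ with
$\gamma(s)=g\beta_\nu(s)$. Use lemma \ref{glue} with $\eps=\eps_\nu$ to pass from
$\gamma$ to a translate of $\beta_\nu$ inside $(z_\nu-\eta_\nu,z_\nu)$, and again
to pass back to a translate of $\gamma$ inside $(z_\nu,z_\nu+\eta_\nu)$. Both
curves are good on these two intervals. We obtain a good lift $\tilde\gamma_\nu$ on
$J_\nu$ which equals $\gamma$ near the left end and $g_\nu\gamma$ near the right
end, for some $g_\nu\in G$, and which satisfies
\[
\int_{J_\nu}|\tilde\gamma_\nu''|\le C\eps_\nu,\qquad\text{hence}\qquad
|\tilde\gamma_\nu'|\le|\gamma'|+C\eps_\nu\quad\text{on }J_\nu .
\]

On each component of $\R\setminus Z$ replace $\gamma$ by $\tilde\gamma_\nu$ on
$J_\nu$, and multiply the successive pieces by constant elements of $G$ so that
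they fit. Put $\bar c:=0$ on $Z$. The resulting lift $\bar c$ is good on
$\R\setminus Z$, and by \eqref{global}
\[
|\bar c|\le\rho^2,\qquad|\bar c'|\le C\rho+C\dist(\cdot,Z)^2,\qquad
\int_{\R\setminus Z}|\bar c''|\le C .
\]
Since $\rho\le\dist(\cdot,Z)$, we see as in step 2 that $\bar c$ is $\Wl$ on $\R$
with $\bar c'=0$ on $Z$. Finally let $t_0\in Z$. As $f$ is $C^4$, we have
$f^{(k)}(t)=o(|t-t_0|^{4-k})$ for $0\le k\le3$, that is, $\rho(t)=o(|t-t_0|)$. So
$\bar c'(t)=o(|t-t_0|)$, and $\bar c$ is twice differentiable at $t_0$.
\end{proof}

\begin{proposition}\label{uniform}
For every orthogonal representation of a compact Lie group $G$ whose invariants
are generated in degrees at most $d$, the set $\sigma(V)$ has property {\rm(L)}.
\end{proposition}

\begin{proof}
We use induction with respect to $<$. The $V^G$-component $c_0$ of an $M$-bounded
curve $c$ is good and has $[c_0]_{[-1,1]}\le3\|c\|\le C\|c\|^{1/d}$. This settles
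the case $V=V^G$, in particular that of the trivial group. By \ref{fix} it also
allows us to assume $(*)$.

Let $c$ be admissible and $M$-bounded on $[-1,1]$. A constant curve has a constant
lift, so let $\|c\|>0$. Put
\[
\lambda:=\max\bigl(\|c\|^{1/d},\sqrt{f(0)}\bigr)\le M,\qquad
\tilde c:=(\lambda^{-d_i}c_i)_i .
\]
Then $\|\tilde c\|\le C\lambda^{-d}\|c\|\le C$, and $|\tilde c(0)|\le C$ by
\eqref{dom}. So $\tilde c$ is $C$-bounded. If $\lambda=\|c\|^{1/d}$, lemma
\ref{bounded} gives a good lift $\tilde\gamma$ of $\tilde c$ with
$[\tilde\gamma]_{[-1/2,1/2]}\le C$. Otherwise $\tilde c(0)\in S_1$, and lemma
\ref{away} gives a good lift with
\[
[\tilde\gamma]_{[-\delta,\delta]}\le C\|\tilde c\|^{1/d}\le C\lambda^{-1}\|c\|^{1/d}.
\]
In both cases $\lambda\tilde\gamma$ is a lift of $c$ as required in (L).
\end{proof}

\begin{theorem}\label{main}
Let $G\to O(V)$ be a finite dimensional orthogonal representation of a compact Lie
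group, and let $\sigma_1,\ldots,\sigma_n$ be homogeneous generators of $\R[V]^G$
of positive degrees $d_i\le d$, where $d\ge2$. Let $c:J\to\sigma(V)$ be a curve on
an open interval $J\subseteq\R$.
\begin{enumerate}
\item If $c$ is of class $C^{2d}$, then it has a global lift $\bar c:J\to V$ which
is twice differentiable at every point, with $\bar c''\in L^1_{\mathrm{loc}}(J)$.
\item If $c$ is of class $C^{2d-1,1}$, then it has a global lift of class $\Wl$.
\end{enumerate}
Given compact intervals $I,I'\subseteq J$ with $I$ in the interior of $I'$, the
lift in either statement can be chosen such that
\[
\sup_I|\bar c'|+\int_I|\bar c''|\le C\Lambda,\qquad
\Lambda:=\max_{1\le i\le n}\ \max_{0\le k\le2d}\
\|c_i^{(k)}\|_{L^\infty(I')}^{1/d_i},
\]
where $C$ depends only on the representation, $\sigma$, $d$, $I$, and $I'$.
\end{theorem}

\begin{proof}
We work in case (B) for (1) and in case (A) for (2). Choose a compact interval
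$I''$ in the interior of $I'$ which contains $I$ in its interior. If $\Lambda>0$,
the curve $(\Lambda^{-d_i}c_i)_i$ is $\sqrt n$-bounded on $I'$. By proposition
\ref{uniform} and lemma \ref{dyadic}(1), $c$ then has a good lift $\gamma$ near
$I''$ with $[\gamma]_{I''}\le C\Lambda$. If $\Lambda=0$, take $\gamma=0$. For the
same reason $c$ has a good lift near every compact subinterval of $J$.

Write $J$ as a union of consecutive compact intervals, one of which is $I''$.
Lemma \ref{chain} yields a good lift on $J$ which on $I$ differs from $\gamma$ only
by a constant element of $G$.
\end{proof}

Maps of several variables need not have continuous lifts, but the uniform bound
still gives information on them. The use of convex functions below follows
\cite{Ra}.

\begin{corollary}\label{several}
Let $U\subseteq\R^m$ be open and let $c:U\to\sigma(V)$ be of class $C^{2d-1,1}$.
Let $F:V\to\R$ be convex and $G$-invariant, and let $u(x)$ be the value of $F$ on
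the orbit $\sigma^{-1}(c(x))$. Then $u$ is locally Lipschitz and its gradient has
locally bounded variation.

In particular, if a monic polynomial of degree $n\ge2$ has coefficients in
$C^{2n-1,1}(U)$ and only real roots, then its increasingly ordered roots have
gradients of locally bounded variation.
\end{corollary}

\begin{proof}
Fix a ball of radius $r$ such that the concentric closed ball of radius $3r$ lies
in $U$. Consider the segments $x+te$, $t\in I:=[-r,r]$, with $x$ in the smaller
ball and $|e|=1$. By theorem \ref{main}, along each of them $c$ has a lift $\gamma$
with $[\gamma]_I\le C$, where $C$ is independent of $x$ and $e$. All these lifts
stay in a fixed ball of $V$. Let $L$ be a Lipschitz constant of $F$ on a larger
ball. Since $u(x+te)=F(\gamma(t))$, the function $u$ is locally Lipschitz.

If $F_\eta$ is a mollification of $F$, with $\eta$ small, then
$(F_\eta\circ\gamma)''\ge-L|\gamma''|$ by convexity, and
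$\int_I(F_\eta\circ\gamma)''\le2L\sup_I|\gamma'|$. Thus
$\int_I|(F_\eta\circ\gamma)''|\le2LC$. Letting $\eta\to0$, we see that the second
derivative of $t\mapsto u(x+te)$ is a measure of mass at most $2LC$ on $(-r,r)$. By
Fubini's theorem $\partial_e^2u$ is a finite measure on the smaller ball, for every
$e$. By polarization so are all second derivatives of $u$.

For the last statement let $G=S_n$ act on $\R^n$, and let $F$ be the sum of the $k$
largest coordinates, $1\le k\le n$. Each ordered root is a difference of such sums.
\end{proof}

\begin{remark}\label{best}
As a statement about all representations, theorem \ref{main} is sharp in the
following respects.

\emph{The conclusion.} By \cite{BBCP} there is a $C^\infty$-function $f\ge0$ on $\R$
which, near $0$, has no square root of class $C^{1,\alpha}$ for any $\alpha>0$. So
for $\{\pm1\}$ acting on $\R$ there is in general no lift of class $C^2$, or of
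class $W^{2,p}_{\mathrm{loc}}$ with $p>1$. Connected groups do no better. Let $U(1)$
act on $\mathbb C^2$ with weights $1$ and $2$. The invariants are generated by
$|z|^2$, $|w|^2$, and the real and imaginary parts of $z^2\bar w$. If $(z,w)$ lifts
the curve $(f,1,f,0)$, then $z/\sqrt w$ is a real square root of $f$ of the same
regularity.

\emph{The hypothesis in} (1). For any $d\ge2$ let the dihedral group of order $2d$
act on $\mathbb C$, with $\sigma(z)=(|z|^2,\operatorname{Re}z^d)$. The curve
\[
c(t)=\bigl(t^4,\tfrac12t^{2d}\sin\log|t|\bigr),\qquad c(0)=0,
\]
lies in $\sigma(\mathbb C)$ and is of class $C^{2d-1,1}$. If a lift $\bar c$ were
twice differentiable at $0$, then $\bar c(t)/t^2$ would converge as $t\to0$, and so
would $\sin\log|t|$.

\emph{The hypothesis in} (2). For the same group put $z(t):=0$ for $t\le0$ and
\[
z(t):=e^{-1/t}e^{i\phi(t)},\qquad
\phi(t):=\frac{\pi}{2d}+\frac1d\sin e^{1/(2t)}\qquad(t>0).
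\]
Then $c:=\sigma\circ z$ equals $(e^{-2/t},-e^{-d/t}\sin\sin e^{1/(2t)})$ for $t>0$.
For $k\le2d$ we have $c_2^{(k)}=O(t^{-2k}e^{-(2d-k)/(2t)})$ as $t\searrow0$.
Interpolating between the cases $k=2d-1$ and $k=2d$ shows that $c$ is of class
$C^{2d-1,\alpha}$ for all $\alpha<1$. For $t>0$ the curve $z$ stays in the open
chamber $0<\arg z<\pi/d$, so there every continuous lift of $c$ is $gz$ for a fixed
$g$. But near $0$
\[
|z''(t)|\ge e^{-1/t}\phi'(t)^2-C=\frac{\cos^2e^{1/(2t)}}{4d^2t^4}-C,
\]
which is not integrable. So $c$ has no lift of class $\Wl$.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AKLM} D. Alekseevsky, A. Kriegl, M. Losik, P.W. Michor,
\emph{Lifting smooth curves over invariants for representations of compact Lie
groups}, Transform. Groups \textbf{5} (2000), 103--110.

\bibitem{Bo} J.-M. Bony, \emph{Sommes de carr\'es de fonctions d\'erivables},
Bull. Soc. Math. France \textbf{133} (2005), 619--639.

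\bibitem{BBCP} J.-M. Bony, F. Broglia, F. Colombini, L. Pernazza,
\emph{Nonnegative functions as squares or sums of squares},
J. Funct. Anal. \textbf{232} (2006), 137--147.

\bibitem{Bredon} G.E. Bredon, \emph{Introduction to compact transformation
groups}, Academic Press, New York, 1972.

\bibitem{Br} M.D. Bronshtein, \emph{Smoothness of roots of polynomials depending
on parameters}, Sibirsk. Mat. Zh. \textbf{20} (1979), 493--501.

\bibitem{COP} F. Colombini, N. Orr\`u, L. Pernazza, \emph{On the regularity of the
roots of hyperbolic polynomials}, Israel J. Math. \textbf{191} (2012), 923--944.

\bibitem{FP} C. Fefferman, D.H. Phong, \emph{On positivity of pseudo-differential
operators}, Proc. Nat. Acad. Sci. U.S.A. \textbf{75} (1978), 4673--4674.

\bibitem{II} A. Kriegl, M. Losik, P.W. Michor, A. Rainer, \emph{Lifting smooth
curves over invariants for representations of compact Lie groups, II},
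J. Lie Theory \textbf{15} (2005), 227--234.

\bibitem{III} A. Kriegl, M. Losik, P.W. Michor, A. Rainer, \emph{Lifting smooth
curves over invariants for representations of compact Lie groups, III},
J. Lie Theory \textbf{16} (2006), 579--600; addendum, arXiv:1106.6041.

\bibitem{PR} A. Parusi\'nski, A. Rainer, \emph{Lifting differentiable curves from
orbit spaces}, Transform. Groups \textbf{21} (2016), 153--179; arXiv:1406.2485.

\bibitem{Ra} A. Rainer, \emph{Roots of G\aa rding hyperbolic polynomials},
Proc. Amer. Math. Soc. \textbf{150} (2022), 2433--2446; arXiv:2012.01077.

\bibitem{Sch} G.W. Schwarz, \emph{Smooth functions invariant under the action of a
compact Lie group}, Topology \textbf{14} (1975), 63--68.

\end{thebibliography}

\end{document}
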